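\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bb}{{\bf b}}
\newcommand{\cone}{\mathcal{C}}

\begin{document}

\title{The Positivity Set of a Multivariate Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the positive Taylor coefficients of a real rational or algebraic function of any number
of variables have a density. Nothing is assumed about the singularities. The density even exists
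locally, in almost every direction. For arbitrary arrays that satisfy linear recurrences with
polynomial coefficients, the proportion of any sign pattern among the indices of size at most $N$ is
asymptotically an almost periodic function of $\log N$, so that a logarithmic density always exists.
For a rational function we also bound the frequency of both signs from below in almost every
direction in which the coefficients do not vanish and no positive pole dominates.
\end{abstract}

\section{Introduction and Main Results}

We call an array $(f_n)_{n\in\N^d}$ of real numbers \emph{P-recursive} if, for each unit vector
$e_i$, it satisfies a recurrence
\[
  p_{i,0}(n)f_n+p_{i,1}(n)f_{n+e_i}+\dots+p_{i,h}(n)f_{n+he_i}=0,\qquad n\in\N^d,
\]
with polynomials $p_{i,k}$ in $d$ variables that are not all zero. These are the $\partial$-finite
arrays of~\cite{CS}. They include the coefficients of every D-finite power series
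$F=\sum f_nz^n$, and in particular of every rational or algebraic one~\cite{Li89,Ze}. Our subject is
the positivity set
\begin{equation}\label{eq:pos}
  \{n\in\N^d:f_n>0\}.
\end{equation}
With $|n|=n_1+\dots+n_d$, the density of $A\subseteq\N^d$ is
\[
  \boldsymbol{d}(A):=\lim_{N\to\infty}\frac{\sharp\{n\in A:|n|\le N\}}{\sharp\{n\in\N^d:|n|\le N\}},
\]
when this limit exists.

For rational series in one variable, Bell and Gerhold~\cite{BG} showed that \eqref{eq:pos} has a
density, and Kelmendi~\cite{Ke} showed how to compute it. Whether all terms of an integer recurrence
sequence are nonnegative is decidable up to order five~\cite{OW}. According to recent
preprints~\cite{Ba,HJ}, it is decidable in every order if the characteristic roots are simple.

The signs of the coefficients of rational functions in several variables have been studied since
Szeg\H{o}~\cite{Sz}, mostly for particular functions or families; see Straub and Zudilin~\cite{SZ}.
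No algorithm can decide positivity here, since the arrays $f_n=p(n)^2$ with $p$ a polynomial already
encode Hilbert's tenth problem. The main general tool is the asymptotic theory presented
in~\cite{PWM}, which gives explicit formulas under hypotheses on the singular variety and its critical
points. We know of no earlier theorem on the distribution of signs that applies to all rational
functions, even for $d=2$.

Our first result is such a theorem. A \emph{diagonal} of a rational series $\sum a_mz^m$ in $e$
variables is a series with coefficients $f_n=a_{n_{\pi(1)},\dots,n_{\pi(e)}}$, where $\pi$ maps
$\{1,\dots,e\}$ onto $\{1,\dots,d\}$. Directions are parametrized by the simplex
$\Delta=\{u\in\R_{\ge0}^d:|u|=1\}$, with Lebesgue measure of total mass one.

\begin{theorem}\label{thm:natural}
  Let $F=\sum f_nz^n$ be a real power series in $d$ variables that is algebraic, or a diagonal of a
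  rational series, or a convergent D-finite series with integer coefficients. Then the set
  \eqref{eq:pos} has a density. More precisely, there is a function $\delta:\Delta\to[0,1]$,
  continuous almost everywhere, with the following properties.
  \begin{enumerate}
  \item[(a)] For every bounded Jordan measurable set $D\subset\R_{\ge0}^d$,
  \[
    \lim_{N\to\infty}N^{-d}\,\sharp\{n\in ND:f_n>0\}=\int_D\delta(y/|y|)\,\dd y .
  \]
  \item[(b)] For almost every $u\in\Delta$, the proportion of positive $f_n$ tends to $\delta(u)$
  along every sequence of lattice cubes whose sides tend to infinity and on which $n/|n|$ tends
  uniformly to $u$.
  \end{enumerate}
\end{theorem}

We call $\delta$ the \emph{local density}. The cubes in (b) may grow arbitrarily slowly compared with
their distance from the origin.

General P-recursive arrays need not have a density (Example~\ref{ex:log}). The next theorem shows
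that oscillation on a logarithmic scale is the only obstruction.

\begin{theorem}\label{thm:general}
  Let $f^{(1)},\dots,f^{(s)}$ be P-recursive arrays on $\N^d$, and let $A$ be the set of indices at
  which they have prescribed signs from $\{+,0,-\}$. For every bounded Jordan measurable set
  $D\subset\R^d_{\ge0}$ there is a Bohr almost periodic function $\Psi$ such that
  \[
    N^{-d}\,\sharp(A\cap ND)=\Psi(\log N)+\mathrm{o}(1).
  \]
  In particular $A$ has a logarithmic density: the averages of the left hand side with respect to
  $\dd N/N$ converge. If all the arrays are as in Theorem~\ref{thm:natural}, then $\Psi$ is constant.
\end{theorem}

P-recursive arrays are closed under shifts, sums and termwise products. Hence every system of
polynomial inequalities between them, such as log-concavity or a Tur\'an inequality, holds on a set
that has a logarithmic density.

Bell and Gerhold also proved that both signs have positive density when no dominating root is
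positive. We extend this to several variables, with an explicit bound. The \emph{rank} of a
P-recursive array is the dimension of the space spanned by its shifts over the rational functions; see
section~\ref{se:roots}. For $d=1$ it is at most the order of the recurrence.

\begin{theorem}\label{thm:osc}
  Let $\sum f_nz^n=P/Q$, where $P,Q$ are real polynomials and $Q(0)\ne0$. Let $r$ be the rank of $f$,
  and let $\delta_\pm$ be the local densities of $\pm f$. For almost every $u\in\Delta$ at least one
  of the following holds.
  \begin{enumerate}
  \item[(i)] $f_n=0$ whenever $|n|$ is large and $n/|n|$ is close to $u$.
  \item[(ii)] $Q$ has a zero $z\in\R_{>0}^d$ that dominates in the direction $u$, that is,
  \[
    \limsup_{|n|\to\infty,\ n/|n|\to u}|f_n|^{1/|n|}=z_1^{-u_1}\cdots z_d^{-u_d}.
  \]
  \item[(iii)] $\delta_+(u)\ge\frac1{2r}$ and $\delta_-(u)\ge\frac1{2r}$.
  \end{enumerate}
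\end{theorem}

Thus, if $Q$ has no zero in the positive orthant, each sign accounts for at least the fraction
$1/(2r)$ of the density of the support. For nonnegative coefficients we obtain a directional form of
Pringsheim's theorem that needs no smoothness or minimality assumption.

The outline of the proof is that of~\cite{BG}: pass to residue classes, isolate a dominant part, and
apply equidistribution. In several variables there is no power sum to start from.
Sections~\ref{se:roots} and~\ref{se:dominant} construct a substitute from the recurrences alone, in
which the characteristic roots are algebraic functions of the direction. For $d=1$ this is the
classical theory of Birkhoff and Trjitzinsky~\cite{BT}. Formal decompositions of commuting difference
operators were studied by Praagman~\cite{Pr}, and our passage from formal to actual asymptotics adapts
Levinson's method; compare~\cite{BL}. Section~\ref{se:density} treats the resulting nonlinear phases,
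and section~\ref{se:algebraic} removes the logarithmic oscillation by means of the monodromy theorem.
Theorem~\ref{thm:osc} is proved in section~\ref{se:osc}, and section~\ref{se:values} discusses which
densities occur.

\section{Characteristic Roots}\label{se:roots}

Notation: For $x=(x_1,\dots,x_d)$ we put $t=x_1+\dots+x_d$ and $u=x/t$. In statements about an index
$n$ we take $x=n$.

Identify two complex arrays if they agree outside the zero set of a nonzero polynomial. The classes
form a vector space over $K=\C(x)$. The shifts $(S_if)_n=f_{n+e_i}$ act on it as commuting injective
semilinear maps. An array $f$ is P-recursive exactly when its shifts span a space $M$ of finite
dimension. This dimension $r$ is its rank. Suppose that $r>0$, and choose a basis
$V=(f,S^{m_2}f,\dots,S^{m_r}f)^T$ with $m_l\in\N^d$. There are $A_i\in\mathrm{GL}_r(K)$ such that
\begin{equation}\label{eq:system}
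  V(n+e_i)=A_i(n)V(n)
\end{equation}
for all $n\in\N^d$ outside a hypersurface, which we take to contain the poles of the $A_i$.

Let $L$ be an algebraic closure of $\C(u_1,\dots,u_{d-1})$. We embed $K$ in
\[
  \F=L((t^{-1/p})),
\]
where the integer $p$ will be replaced by a multiple finitely many times. Degrees and leading terms
refer to $t$. The derivations $\partial_i=\partial/\partial x_i$ extend to $\F$ and map $Lt^\alpha$
into $Lt^{\alpha-1}$. So $\sigma_i=\exp\partial_i$ is an automorphism of $\F$ that extends the
substitution $x\mapsto x+e_i$, and
\begin{equation}\label{eq:lead}
  \deg(\sigma_ia-a)\le\deg a-1 .
\end{equation}

First consider one of these automorphisms, $\sigma$. A \emph{module} is a finite dimensional
$\F$-space with a $\sigma$-semilinear bijection $S$. We write bases as columns. A module is
\emph{pure of type} $\lambda=ct^\kappa$, where $c\in L^\times$ and $\kappa\in\frac1p\Z$, if it has a
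basis $\bb$ with
\[
  S\bb=\lambda\,(I+W+\text{terms of negative degree})\,\bb,
\]
where $W$ is a nilpotent matrix over $L$.

\begin{lemma}\label{le:pure}
  Every homomorphism between pure modules of different types is zero. After enlarging $p$, every
  module is a direct sum of pure modules of distinct types.
\end{lemma}
\begin{proof}
  Let $A,A'$ be matrices of the displayed shape with different types. The map
  $X\mapsto\sigma(X)A'-AX$ acts bijectively on leading coefficients. Indeed, if the degrees of the
  types differ, one of its two terms dominates. If they agree, then by \eqref{eq:lead} it acts as a
  Sylvester operator of two matrices without a common eigenvalue. Since $\F$ is complete, the map is
  bijective. Injectivity gives the first claim. Surjectivity shows that extensions between pure
  modules of different types split. An extension between pure modules of the same type is pure, as
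  one sees by multiplying the lifts of a basis of the quotient by a large negative power of $t$.

  By induction on the dimension, it remains to treat a module that stays irreducible when $p$ is
  enlarged. Let $h$ be its dimension and $v$ a nonzero element. Then $v$ is cyclic, and
  $S^hv+\sum_{k<h}a_kS^kv=0$ with $a_k$ not all zero. Put $\kappa=\max_k\deg(a_k)/(h-k)$ and
  $R=t^{-\kappa}S$. The relation becomes $\Pi(R)v=0$, where $\Pi$ is monic with coefficients of degree
  at most zero. The reduction $\overline\Pi\in L[R]$ has a root $c\ne0$.

  Suppose that $\overline\Pi\ne(R-c)^h$. Then $\overline\Pi$ is a product of two coprime nonconstant
  monic factors. By \eqref{eq:lead}, $R$ commutes with scalars up to terms of lower degree. The usual
  proof of Hensel's lemma therefore lifts this to a factorization $\Pi=\Pi_1\Pi_2$ in the skew
  polynomial ring. But then $\Pi_2(R)v$ generates a proper nonzero submodule. Hence
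  $\overline\Pi=(R-c)^h$, and the basis $v,Rv,\dots,R^{h-1}v$ shows that the module is pure of type
  $ct^\kappa$.
\end{proof}

It follows that submodules and quotients of a pure module are pure of the same type, after enlarging
$p$. If $S_i\bb=A\bb$, then $S_i(S_j\bb)=\sigma_j(A)S_j\bb$. So $S_j$ preserves the pure components for
$S_i$, and we obtain
\[
  M\otimes_K\F=\bigoplus_\lambda M_\lambda,\qquad
  \lambda=(\lambda_1,\dots,\lambda_d),\quad\lambda_i=c_it^{\kappa_i},
\]
where $M_\lambda\neq0$ is pure of type $\lambda_i$ for each $S_i$. We call these vectors $\lambda$ the
\emph{characteristic roots} of $f$. The array is \emph{non-degenerate} if no quotient of two distinct
characteristic roots is a vector of roots of unity. Arrays of rank zero count as non-degenerate.

\begin{lemma}\label{le:nondeg}
  There is $q\ge1$ such that the arrays $(f_{qn+k})_n$, $k\in\{0,\dots,q-1\}^d$, are all P-recursive
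  and non-degenerate.
\end{lemma}
\begin{proof}
  Let $q$ be a multiple of the orders of all torsion quotients of characteristic roots. The space
  $M_\lambda$ is pure of type $\lambda_i^q$ for $S_i^q$. The substitution $x\mapsto qx+k$ extends to
  an automorphism of $\F$ that changes a leading term $ct^\kappa$ into $cq^\kappa t^\kappa$. Thus the
  system that \eqref{eq:system} induces for $V(qn+k)$ defines a module with roots
  $(q^{q\kappa_i}\lambda_i^q)_i$. No two distinct ones have a torsion quotient. The module generated by
  $(f_{qn+k})_n$ is a subquotient of this one, so its roots are among these by Lemma~\ref{le:pure}.
\end{proof}

Next we show that each characteristic root comes from a potential. Let $a_i$ be the determinant of the
matrix of $S_i$ in a fixed basis of $M_\lambda$, and let $h=\dim M_\lambda$. By \eqref{eq:lead}, the
leading term of $a_i$ does not depend on the basis, so it is $\lambda_i^h$. Since the shifts commute,
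$\sigma_j(a_i)/a_i=\sigma_i(a_j)/a_j$. Comparing the terms of degree $-1$ shows that
\[
  \omega_{ij}:=\partial_j\lambda_i/\lambda_i
\]
is symmetric in $i$ and $j$. Wherever analytic branches of the $\log c_i$ are chosen, Euler's identity
$\sum_ix_i\omega_{ji}=\kappa_j$ now gives
\begin{equation}\label{eq:potential}
  \partial_j\varphi_\lambda=\log\lambda_j\qquad\text{for}\qquad
  \varphi_\lambda(x):=\sum_{i=1}^dx_i(\log\lambda_i-\kappa_i).
\end{equation}
The Taylor expansion of $\exp(\varphi_\lambda(x+e_i)-\varphi_\lambda(x))$ is
\[
  \mu_i:=\lambda_i\exp\Bigl(\sum_{k\ge2}\partial_i^{k-2}\omega_{ii}/k!\Bigr)\in\F .
\]
After division by $\mu_i$, the shifts have logarithms. This turns the difference system into a
differential one.

\begin{lemma}\label{le:normal}
  After enlarging $p$, the space $M_\lambda$ has a basis divided into blocks $\bb$ with the following
  properties. Each block has a finite sum $\eta\in\sum_{0<\alpha<1}Lt^\alpha$, different for different
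  blocks, and square matrices $\Lambda,B_1,\dots,B_{d-1}$ over $L$. The eigenvalues of $\Lambda$ lie in
  $\C$, and the system
  \begin{equation}\label{eq:pfaff}
    \dd Z=\Bigl(I\,\dd\eta+\Lambda\frac{\dd t}{t}+\sum_{k<d}B_k\,\dd u_k\Bigr)Z
  \end{equation}
  is integrable. If repeated differentiation of \eqref{eq:pfaff} gives $\partial_i^kZ=\Omega_{i,k}Z$,
  then $\deg\Omega_{i,k}\le-k/p$ and
  \begin{equation}\label{eq:normal}
    S_i\bb=\mu_i\sum_{k\ge0}\frac{\Omega_{i,k}}{k!}\,\bb .
  \end{equation}
\end{lemma}
\begin{proof}
  With $\gamma(X)=(\ee^X-1)/X$ we have $\partial_j\mu_i/\mu_i=\gamma(\partial_i)\omega_{ij}$, and hence
  \[
    \sigma_j(\mu_i)/\mu_i=\exp\bigl(\gamma(\partial_i)\gamma(\partial_j)\omega_{ij}\bigr).
  \]
  This is symmetric, so the operators $T_i=\mu_i^{-1}S_i$ commute. In a basis that exhibits the purity
  of $S_i$, the operator $T_i-1$ does not raise degrees and is nilpotent on leading coefficients.
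  Therefore the series
  \[
    \nabla_i=\sum_{k\ge1}(-1)^{k-1}(T_i-1)^k/k
  \]
  converge. They define commuting operators with $\nabla_i^k\to0$ and $T_i=\exp\nabla_i$. For
  $a\in\F$ and $v\in M_\lambda$, each coefficient in the identity $T_i^s(av)=\sigma_i^s(a)T_i^sv$ is a
  polynomial in $s\in\N$. Its linear terms give $\nabla_i(av)=(\partial_ia)v+a\nabla_iv$. Thus $\nabla$
  is an integrable connection. In particular the operators $\vartheta=\sum x_i\nabla_i$ and
  $D_k=t(\nabla_k-\nabla_d)$, which lie over $t\partial_t$ and $\partial/\partial u_k$, commute.

  We apply the Levelt--Turrittin theorem~\cite[Theorem~3.1]{PS} to $\vartheta$, with field of constants
  $L$. It gives a basis in which the matrix $\Theta$ of $\vartheta$ is block diagonal, with blocks
  $(t\partial_t\eta)I+\Lambda$. Here the $\eta\in t^{1/p}L[t^{1/p}]$ are distinct and the $\Lambda$ have
  entries in $L$. By putting $\Lambda$ in Jordan form and multiplying basis vectors by powers of
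  $t^{1/p}$, we arrange that no two of its eigenvalues differ by a nonzero element of $\frac1p\Z$.

  Write the matrix of $D_k$ as $\mathrm{diag}(I\,\partial\eta/\partial u_k)+B$. The relation
  $[\vartheta,D_k]=0$ reads
  \[
    t\partial_tB+B\Theta-\Theta B=\mathrm{diag}(\partial\Lambda/\partial u_k).
  \]
  A nonzero off-diagonal block of $B$ would be multiplied by $t\partial_t(\eta-\eta')$, which has
  positive degree, and the resulting leading term could not cancel. In a diagonal block, the
  coefficient $X$ of $t^\alpha$ with $\alpha\ne0$ satisfies $\alpha X+[X,\Lambda]=0$, so $X=0$. Hence $B$
  is block diagonal, with blocks $B_k$ over $L$, and $\partial\Lambda/\partial u_k=[B_k,\Lambda]$. The
  traces of the powers of $\Lambda$ are therefore constant, and so are its eigenvalues.

  The connection on each block is now given by \eqref{eq:pfaff}, and $\nabla_i^k\bb=\Omega_{i,k}\bb$. If
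  $\deg\eta\ge1$, then some $\partial_i\eta$ has nonnegative degree, and $\Omega_{i,k}$ equals
  $(\partial_i\eta)^kI$ plus lower terms. This contradicts $\nabla_i^k\to0$. So $\deg\eta<1$, which
  gives the bound on $\deg\Omega_{i,k}$. Finally, \eqref{eq:normal} is the identity
  $S_i=\mu_i\exp\nabla_i$.
\end{proof}

\section{The Dominant Part}\label{se:dominant}

A \emph{patch} is a closed cube $U$ in the coordinates $u_1,\dots,u_{d-1}$ that lies in the interior
of $\Delta$. For $d=1$ it is the point $\Delta$. Its cone is $\cone(U)=\{tu:u\in U,\ t>0\}$. A
\emph{phase} is a finite sum $\sum_{0<\alpha\le1}t^\alpha\psi_\alpha(u)$, where the $\psi_\alpha$ are
real valued and analytic near $U$. We call a phase \emph{integral} (respectively \emph{rational}) if it
is $2\pi$ times a linear form in $x$ with integer (respectively rational) coefficients.

\begin{proposition}\label{pr:dominant}
  Let $f$ be P-recursive of rank $r$. Almost every point of $\Delta$ is interior to a patch $U$ such
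  that either $f_n=0$ for all large $n\in\cone(U)$, or
  \begin{equation}\label{eq:dominant}
    f_n=\rho(n)\Bigl(\sum_{j=1}^Jg_j(u)\,t^{\ii\tau_j}\ee^{\ii\theta_j(n)}+\mathrm{o}(1)\Bigr),
    \qquad\rho=\ee^{\Phi}t^\beta(\log t)^l,
  \end{equation}
  as $n\to\infty$ in $\cone(U)$. Here $J\ge1$, $l\in\N$, and $\Phi,\beta,\tau_j$ are real. Moreover:
  \begin{enumerate}
  \item[(a)] The $g_j$ are analytic near $U$ and not identically zero. The $\theta_j$ are phases, at
  most $r$ of them are different, and the pairs $(\theta_j,\tau_j)$ are distinct.
  \item[(b)] Each $\Phi+\ii\theta_j$ is a branch of $\varphi_\lambda+\eta$ for some characteristic root
  $\lambda$ and some block of Lemma~\ref{le:normal}.
  \item[(c)] A nonzero difference $\theta_j-\theta_k$ is not integral. If $f$ is non-degenerate, it is
  not rational.
  \item[(d)] $\log\|V(n)\|=\Phi(n)+\mathrm{O}(\log t)$.
  \end{enumerate}
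\end{proposition}

These conclusions pass to smaller patches. To single out the dominating blocks we use the following
lemma, which is proved after the proposition.

\begin{lemma}\label{le:levinson}
  Let $B\ge3$ and $t_0\ge2$, and let $\cone$ be the part of $\cone(U)$ where $t\ge t_0$. Let
  $\Phi_1,\dots,\Phi_h$ be continuous real functions on $\cone$. For $a<b$, suppose that
  $\Phi_b-\Phi_a$ increases along rays, and that for large $t$ its increment from $2x/3$ to $x$ is at
  least $B\log t$. Let $\xi_1,\dots,\xi_h$ be vector functions on $\cone$, bounded on bounded sets, and
  put $m=\max_a\ee^{\Phi_a}\|\xi_a\|$. Assume that
  \begin{equation}\label{eq:step}
    \ee^{\Phi_a(x)}\|\xi_a(x')-\xi_a(x)\|\le t^{-B}m(x)
  \end{equation}
  for all $a$ and all $x,x'\in\cone$ with $\|x'-x\|_\infty\le1$. Then either $m$ vanishes on $\cone$, or
  there are an index $b$ and a constant vector $\xi^*\ne0$ such that
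  \[
    \xi_b=\xi^*+\mathrm{O}(t^{1-B}),\qquad
    \ee^{\Phi_a}\xi_a=\mathrm{O}(t^{1-B}\ee^{\Phi_b})\quad(a\ne b).
  \]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr:dominant}]
  A nonzero polynomial has no large zeros in $\cone(U)$ if its leading form has no zero on $U$. This
  settles the case $r=0$. For $r>0$, number the blocks of all the $M_\lambda$ by an index $\nu$. Write
  $V=\widehat E\,(\bb_\nu)_\nu$ with $\widehat E\in\mathrm{GL}_r(\F)$. Then
  \[
    \widehat A_i:=\sigma_i(\widehat E)^{-1}A_i\widehat E
  \]
  is the block diagonal matrix given by \eqref{eq:normal}.

  Fix $C>0$ larger than the degrees of the entries of $\widehat E^{\pm1}$, the moduli of the
  eigenvalues of the $\Lambda_\nu$, and the numbers $(1+|m_l|)\sum_i|\kappa_i|$ for all roots and all $l$,
  where $m_1=0$. Put $B=5C+3$, and let $B'$ be sufficiently large in terms of $C$ and $d$. Truncate
  $\widehat E$ to a finite sum $E$, so far out that the entries of $E^{\pm1}$ have degree less than $C$
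  and
  \begin{equation}\label{eq:trunc}
    \deg\bigl(\sigma_i(E)^{-1}A_iE-\widehat A_i\bigr)\le-B'.
  \end{equation}

  Only finitely many elements of $L$ occur in $E$, in the roots and in the systems \eqref{eq:pfaff}.
  They generate a finite extension of $\C(u)$. Outside an algebraic hypersurface, every interior point
  $u_0$ of $\Delta$ is the centre of a ball on which one embedding of this extension makes all these
  elements analytic. We may also assume that the following have no zeros on the ball: the $c_i$, the
  leading coefficient of $\det E$, and the leading form of the exceptional hypersurface of
  \eqref{eq:system}. Countably many such balls cover almost all of $\Delta$, so it suffices to consider
  one. Estimates below are uniform on its compact subsets.

  Integrate \eqref{eq:pfaff} first in $t$ at $u_0$, and then in $u$. This gives a fundamental solution
  $\ee^{\eta_\nu}G_\nu(u)t^{\Lambda_\nu(u_0)}$, with $G_\nu$ analytic and invertible. Put
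  \[
    \varphi_\nu=\varphi_\lambda+\eta_\nu,\qquad
    Y=\mathrm{diag}\bigl(\ee^{\varphi_\nu}G_\nu(u)t^{\Lambda_\nu(u_0)}\bigr),
  \]
  where $\lambda$ is the root of the block $\nu$. By Taylor's formula and the bound
  $\deg\Omega_{i,k}\le-k/p$, the series $\widehat A_i$ is an asymptotic expansion of
  $Y(x+e_i)Y(x)^{-1}$. So \eqref{eq:trunc} gives
  \begin{equation}\label{eq:approx}
    E(x+e_i)^{-1}A_i(x)E(x)=Y(x+e_i)Y(x)^{-1}+\mathrm{O}(t^{-B'}).
  \end{equation}

  Each difference $\mathrm{Re}(\varphi_\nu-\varphi_{\nu'})$ is a finite sum of the functions $t\log t$
  and $t^\alpha$, $0<\alpha\le1$, with real analytic coefficients in $u$. Unless it is identically
  zero, its leading coefficient vanishes only on a closed null set. Let $U$ be any patch in the ball
  that avoids these null sets. The distinct functions among the $\mathrm{Re}\,\varphi_\nu$ can then be
  ordered as $\Phi_1,\dots,\Phi_h$ so that they satisfy the hypotheses of Lemma~\ref{le:levinson} for
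  large $t_0$. By \eqref{eq:potential} and the choice of $C$,
  \begin{equation}\label{eq:moderate}
    |\Phi_a(x')-\Phi_a(x)|\le C\log t+\mathrm{O}(1)
    \quad\text{if $\|x'-x\|_\infty\le1$ or $x'=x+m_l$.}
  \end{equation}

  Define $\xi(n)=Y(n)^{-1}E(n)^{-1}V(n)$, and put $\xi(x)=\xi(\lfloor x\rfloor)$ for real $x$. Let $\xi_a$
  consist of the blocks of $\xi$ with $\mathrm{Re}\,\varphi_\nu=\Phi_a$. From \eqref{eq:system} and
  \eqref{eq:approx} we get
  \[
    \xi(n+e_i)-\xi(n)=Y(n+e_i)^{-1}\,\mathrm{O}(t^{-B'})\,Y(n)\xi(n).
  \]
  Thus $\ee^{\Phi_a(n)}\|\xi_a(n+e_i)-\xi_a(n)\|=\mathrm{O}(t^{3C-B'}m(n))$. Together with
  \eqref{eq:moderate}, this shows that each of $m(n)$ and $m(n+e_i)$ is $\mathrm{O}(t^C)$ times the
  other. If $\|x'-x\|_\infty\le1$, at most $d$ unit steps lead from $\lfloor x\rfloor$ to
  $\lfloor x'\rfloor$. Hence \eqref{eq:step} holds for large $t_0$, by the choice of $B'$.

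  Now apply Lemma~\ref{le:levinson}. If $m$ vanishes, so does $f_n$ for large $n\in\cone(U)$. Otherwise
  put $\Phi=\Phi_b$. From $V=EY\xi$ we obtain
  \begin{equation}\label{eq:size}
    t^{-2C}\ee^{\Phi(n)}\ll\|V(n)\|\ll t^{2C}\ee^{\Phi(n)},
  \end{equation}
  which proves (d). The first component of $V=EY\xi$ gives
  \[
    \ee^{-\Phi(n)}f_n=\sum_{\nu,\alpha,k}g_{\nu,\alpha,k}(u)\,t^\alpha(\log t)^k\,
    \ee^{\ii\,\mathrm{Im}\,\varphi_\nu(n)}+\mathrm{O}(t^{-3C-2}).
  \]
  This is a finite sum with analytic coefficients, over $\alpha\in\C$, $k\in\N$, and the blocks with
  $\mathrm{Re}\,\varphi_\nu=\Phi$.

  Some coefficient with $\mathrm{Re}\,\alpha>-3C-2$ is not identically zero. For otherwise
  $f_n=\mathrm{O}(t^{-3C-1}\ee^{\Phi(n)})$. All components of $V$ are shifts of $f$, so
  \eqref{eq:moderate} would give $V(n)=\mathrm{O}(t^{-2C-1}\ee^{\Phi(n)})$ along an interior ray,
  contrary to \eqref{eq:size}. Among the nonzero terms, keep those with the largest
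  $\mathrm{Re}\,\alpha$, and among these, those with the largest $k$. This yields \eqref{eq:dominant},
  (a) and (b).

  Finally, suppose that $\varphi_\nu-\varphi_{\nu'}=2\pi\ii\sum_i s_ix_i$ with $s_i\in\Q$. Comparing
  homogeneous parts gives $\eta_\nu=\eta_{\nu'}$. By \eqref{eq:potential}, the quotient of the two roots
  is $(\ee^{2\pi\ii s_i})_i$. If the $s_i$ are integers, or if $f$ is non-degenerate, then the roots
  agree, and so $\nu=\nu'$. This proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:levinson}]
  For $x=tu\in\cone$ put $x^k=x+ku$ and $\varepsilon_k=(t+k)^{-B}$. The sum $\sum_{k\ge0}\varepsilon_k$
  is $\mathrm{O}(t^{1-B})$ and at most $\frac12$. Let $m_b=\max_{a\le b}\ee^{\Phi_a}\|\xi_a\|$ and $m_0=0$.
  Suppose that $m\le2m_b$ on $\cone$, as is the case for $b=h$. We show that either the second
  alternative of the lemma holds with this $b$, or $m\le2m_{b-1}$ on $\cone$. The lemma then follows by
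  descending induction.

  By \eqref{eq:step} and monotonicity, the function $m_b\ee^{-\Phi_b}$ grows by a factor of at most
  $1+2\varepsilon_k$ from $x^k$ to $x^{k+1}$. It is bounded for $t\le t_0+1$, and so
  $m=\mathrm{O}(\ee^{\Phi_b})$ on $\cone$. Therefore
  \[
    R(x):=\sup_{k\ge0}m(x^k)\ee^{-\Phi_b(x^k)}
  \]
  is bounded, and
  \begin{equation}\label{eq:increments}
    \|\xi_a(x^{k+1})-\xi_a(x^k)\|\le\varepsilon_kR(x)\,\ee^{(\Phi_b-\Phi_a)(x^k)} .
  \end{equation}

  For $a>b$ the function $\xi_a=\mathrm{O}(\ee^{\Phi_b-\Phi_a})$ tends to zero along rays. Summing
  \eqref{eq:increments} to infinity gives the required bound on it. For $a<b$ and large $t$, sum
  \eqref{eq:increments} from $x'=x-\lfloor t/2\rfloor u$ to $x$ instead. This gives
  \[
    \|\xi_a(x)\|\ll\ee^{(\Phi_b-\Phi_a)(x')}+t^{1-B}\ee^{(\Phi_b-\Phi_a)(x)}
    \ll t^{1-B}\ee^{(\Phi_b-\Phi_a)(x)}.
  \]
  The function $\xi_b$ converges along each sequence $x^k$, with error $\mathrm{O}(t^{1-B})$. The limit
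  $\xi^*$ does not depend on $x$, because two points of the convex set $\cone$ at levels between $t$ and
  $t+1$ are joined by $\mathrm{O}(t)$ steps as in \eqref{eq:step}. If $\xi^*\ne0$, we are done.

  Suppose that $\xi^*=0$. For $a\ge b$ we estimate $\xi_a(x^k)$ by summing \eqref{eq:increments} from $k$
  to infinity, and for $a<b$ by summing from $0$ to $k-1$. In both cases monotonicity gives
  \[
    \ee^{(\Phi_a-\Phi_b)(x^k)}\|\xi_a(x^k)\|\le m_{b-1}(x)\ee^{-\Phi_b(x)}+\tfrac12R(x).
  \]
  Taking the supremum over $a$ and $k$ yields $R(x)\le2m_{b-1}(x)\ee^{-\Phi_b(x)}$. Hence
  $m(x)\le2m_{b-1}(x)$.
\end{proof}

\section{The Density of a Sign Pattern}\label{se:density}

Let $\theta_1,\dots,\theta_J$ be phases on a patch $U$. Let $\Gamma$ be the group of all $k\in\Z^J$ for
which $\sum k_j\theta_j$ is integral, and define the compact group
\[
  \G=\{w\in\C^J:|w_j|=1\text{ for all $j$},\ w^k=1\text{ for all }k\in\Gamma\}.
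\]
By duality, the character $w^k$ is trivial on $\G$ only if $k\in\Gamma$. For every lattice point
$n\in\cone(U)$, the point $w(n)=(\ee^{\ii\theta_j(n)})_j$ lies in $\G$. The following lemma takes the
place of the Kronecker--Weyl theorem.

\begin{lemma}\label{le:weyl}
  Let $D\subset\cone(U)$ be bounded and Jordan measurable. Give mass $N^{-d}$ to each point
  $(n/N,w(n))$ with $n\in ND$. As $N\to\infty$, these measures converge weakly to the product of
  Lebesgue measure on $D$ and normalized Haar measure on $\G$.
\end{lemma}
\begin{proof}
  The first marginals converge to Lebesgue measure. So it suffices to prove that
  \[
    \sum_n\chi(n/N)\,\ee^{\ii\theta(n)}=\mathrm{o}(N^d)
  \]
  when the phase $\theta$ is not integral and $\chi$ is smooth with compact support in the interior of
  $\cone(U)$. By approximation we may assume that this support avoids any given closed null set. Write
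  $\theta=\theta'+\theta''$, where $\theta'$ is the part of degree one.

  First suppose that $\gamma=1-\exp(\ii\partial_i\theta')$ is not identically zero for some $i$. Its zero
  set is null, so we may assume that $\chi=\gamma\chi_1$ with $\chi_1$ smooth and compactly supported. On
  the support, $\theta(n+e_i)-\theta(n)=\partial_i\theta'(n/N)+\mathrm{o}(1)$. Hence our sum differs by
  $\mathrm{o}(N^d)$ from
  \[
    \sum_n\Bigl(\chi_1\bigl(\tfrac nN\bigr)\ee^{\ii\theta(n)}
    -\chi_1\bigl(\tfrac{n+e_i}N\bigr)\ee^{\ii\theta(n+e_i)}\Bigr)=0 .
  \]

  Otherwise $\theta'$ is integral and can be dropped. Then $\theta''$ has a leading term
  $t^\alpha\psi(u)$ with $0<\alpha<1$, and we may assume that $\psi$ has no zero on the support of $\chi$.
  The gradient of $\theta''$ tends to zero, so the sum equals
  $N^d\int\chi(y)\ee^{\ii\theta''(Ny)}\dd y+\mathrm{o}(N^d)$. Integration by parts along rays shows that
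  the integral is $\mathrm{O}(N^{-\alpha})$.
\end{proof}

Now consider finitely many arrays of the form \eqref{eq:dominant} on the same patch, and build $\G$ from
all their phases together. Let $\mathbb{K}$ be the closure of the set of points
$z(N)=(N^{\ii\tau_j})_j$, where $N>0$ is real. This is a compact group, and each of its elements is a limit
of $z(N)$ along a sequence $N\to\infty$. To each array we attach the function
\[
  H_z(y,w)=\sum_jg_j(y/|y|)\,|y|^{\ii\tau_j}z_jw_j,\qquad y\in\cone(U),\ w\in\G,\ z\in\mathbb{K},
\]
where $j$ runs over the terms of that array.

\begin{lemma}\label{le:law}
  Let $z\in\mathbb{K}$, and let $D$ be as in Lemma~\ref{le:weyl}.
  \begin{enumerate}
  \item[(a)] If $N\to\infty$ and $z(N)\to z$, then the joint distribution of the values $f_n/\rho(n)$,
  $n\in ND$, each counted with mass $N^{-d}$, converges weakly to the joint distribution of the functions
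  $H_z$ on $D\times\G$. In particular the $H_z$ are real.
  \item[(b)] For almost every $y$, the function $H_z(y,\cdot)$ is not identically zero. If $f$ is
  non-degenerate, its zero set has Haar measure zero.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (a) follows from Lemma~\ref{le:weyl}, since $f_n/\rho(n)=H_{z(N)}(n/N,w(n))+\mathrm{o}(1)$ as
  $|n|\to\infty$.

  For (b), collect the terms with the same phase $\theta$. They share one character of $\G$, whose
  coefficient is $\sum_{\theta_j=\theta}g_j(y/|y|)|y|^{\ii\tau_j}z_j$. The $\tau_j$ in this sum are
  distinct, so the coefficient is a nonzero analytic function of $y$ and vanishes only on a null set. By
  Proposition~\ref{pr:dominant}(c), different phases give different characters. This proves the first
  claim.

  If two of these characters agree on the identity component of $\G$, then their quotient has finite
  order, and the difference of the phases is rational. This cannot happen if $f$ is non-degenerate. In
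  that case $H_z(y,\cdot)$ is a nonzero trigonometric polynomial on each component of $\G$, so its zero
  set is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, except for its last sentence]
  Take a modulus $q$ that works in Lemma~\ref{le:nondeg} for all the arrays. The conditions $qn+k\in ND$
  and $n\in(N/q)D$ differ for only $\mathrm{o}(N^d)$ indices. By treating the residue classes separately,
  we may thus assume that all the arrays are non-degenerate.

  By Proposition~\ref{pr:dominant}, almost all of $\Delta$ is covered by countably many non-overlapping
  dyadic patches $U_\nu$, on each of which every array is either eventually zero or of the form
  \eqref{eq:dominant}. Put $D_\nu=D\cap\cone(U_\nu)$. Let $\psi_\nu(z)$ be the measure of the subset of
  $D_\nu\times\G$ on which the $H_z$ have the prescribed signs. Here an array that is eventually zero is
  given the sign $0$. For the other arrays, $H_z$ has a null zero set by Lemma~\ref{le:law}(b). So
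  $\psi_\nu$ is continuous on $\mathbb{K}$, by dominated convergence. Lemma~\ref{le:law}(a) and the
  compactness of $\mathbb{K}$ now give
  \[
    N^{-d}\,\sharp(A\cap ND_\nu)=\psi_\nu(z(N))+\mathrm{o}(1).
  \]
  The function $\Psi_\nu(s)=\psi_\nu(z(\ee^s))$ is almost periodic and lies between $0$ and
  $\mathrm{vol}\,D_\nu$. Since $\sum\mathrm{vol}\,D_\nu=\mathrm{vol}\,D$, the series $\Psi=\sum\Psi_\nu$
  converges uniformly and is almost periodic. The complement in $D$ of finitely many $D_\nu$ is Jordan
  measurable, and its volume can be made arbitrarily small. The asserted formula follows.
\end{proof}

\section{Algebraic Series and Diagonals}\label{se:algebraic}

To obtain a natural density we show that the $\tau_j$ vanish. It is enough to examine one well chosen
ray in each patch. Call $f$ \emph{tame} if, for all $k\in\N^d$ and $v\in\Z_{>0}^d$, the sequence
$(f_{k+sv})_{s\ge0}$ is either eventually zero or of the form
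\begin{equation}\label{eq:tame}
  R^ss^\alpha(\log s)^h\Bigl(\sum_la_l\zeta_l^s+\mathrm{o}(1)\Bigr).
\end{equation}
Here $R>0$, $\alpha\in\R$, $h\in\N$, and the sum is finite and nonempty, with $a_l\ne0$ and distinct
$\zeta_l$ of modulus one. Tameness passes to the arrays $(f_{qn+k})_n$. The next lemma collects known
facts; see Garoufalidis~\cite{Ga} for this use of rational exponents.

\begin{lemma}\label{le:tame}
  The arrays in Theorem~\ref{thm:natural} are P-recursive and tame.
\end{lemma}
\begin{proof}
  An algebraic series in $d$ variables is a diagonal of a rational series in $2d$ variables~\cite{DL}.
  Diagonals and multisections of D-finite series are D-finite~\cite{Li88,Li89}. This gives the first
  claim.

  Consider $\sum_sf_{k+sv}X^s$. If $F$ is a diagonal, this is the main diagonal of a multisection of a
  rational series, and the multisection is again rational. Such a diagonal satisfies a Picard--Fuchs
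  equation~\cite{Ch}, which is Fuchsian with rational exponents by the regularity and monodromy
  theorems~\cite{Ka}. If $F$ is convergent and D-finite with integer coefficients, then our series is a
  $G$-function. Its minimal differential equation is then Fuchsian with rational exponents by the
  theorem of Andr\'e, Chudnovsky and Katz~\cite{An}.

  An entire solution of a Fuchsian equation is a polynomial. Any other power series solution has
  finitely many singularities on its circle of convergence. Near each of them it is a finite sum of
  analytic functions times rational powers and integer powers of the logarithm of the local parameter.
  Singularity analysis~\cite[Chapter~VI and \S VII.9]{FS} gives \eqref{eq:tame}.
\end{proof}

\begin{lemma}\label{le:tau}
  If $f$ is tame and non-degenerate, then in \eqref{eq:dominant} all $\tau_j$ are zero and all $\theta_j$
  are homogeneous of degree one.
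\end{lemma}
\begin{proof}
  Choose a lattice point $v\in\cone(U)$ with three properties. First, no $g_j$ vanishes at $v/|v|$.
  Second, no nonzero homogeneous part of degree less than one of any $\theta_j$ or $\theta_j-\theta_k$
  vanishes at $v$. Third, $w_j(v)\ne w_k(v)$ whenever $\theta_j\ne\theta_k$. Each condition excludes a
  set of density zero. For the third one this follows from Lemma~\ref{le:weyl}, because $w_j/w_k$ is
  nontrivial on the identity component of $\G$.

  The sequences
  \[
    \zeta^s\exp\Bigl(\ii\sum_{0<\alpha<1}b_\alpha s^\alpha\Bigr)s^{\ii\tau},
    \qquad|\zeta|=1,\quad b_\alpha,\tau\in\R,
  \]
  with finitely many $b_\alpha\neq0$, are orthonormal for the logarithmic mean
  $\lim(\log X)^{-1}\sum_{s\le X}s^{-1}(\cdot)$. Indeed, they form a group, and every member other than
  $1$ has mean zero. This is seen by shifting $s$ if $\zeta\ne1$, and by comparison with an integral if
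  $\zeta=1$. By the choice of $v$, the sequences $\epsilon_j(s)=\ee^{\ii\theta_j(sv)}s^{\ii\tau_j}$ are
  distinct members of this family.

  Thus the bracket in \eqref{eq:dominant}, taken at $n=sv$, is bounded and has positive mean square. In
  particular $f_{sv}$ is not eventually zero, so it has the form \eqref{eq:tame}. The bracket there is
  also bounded with positive mean square. The quotient of $\rho(sv)$ by $R^ss^\alpha(\log s)^h$ has a
  limit in $[0,\infty]$, by the explicit shape of both functions. This limit must therefore be finite
  and nonzero, and the two brackets are proportional up to $\mathrm{o}(1)$. Taking inner products with
  $\epsilon_j$ shows that $\epsilon_j$ is one of the sequences $\zeta_l^s$. Hence $\tau_j=0$, and
  $\theta_j$ has no part of degree less than one, by the second property of $v$.
\end{proof}

For tame arrays, the groups $\mathbb{K}$ in the proof of Theorem~\ref{thm:general} are therefore
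trivial, and $\Psi$ is constant. This completes the proof of that theorem.

\begin{proof}[Proof of Theorem~\ref{thm:natural}]
  We may assume that $f$ is tame and non-degenerate. The function $\delta$ for the original array is then
  the average of those for its residue classes. Take patches as in the proof of
  Theorem~\ref{thm:general}. Where $f$ is eventually zero, put $\delta=0$. On any other patch,
  Lemma~\ref{le:tau} reduces $H_z$ to $H(u,w)=\sum g_j(u)w_j$. Let $\delta(u)$ be the Haar measure of
  $\{w\in\G:H(u,w)>0\}$. By Lemma~\ref{le:law}(b), $\delta$ is continuous almost everywhere. The proof of
  Theorem~\ref{thm:general} gives (a).

  For (b), fix an interior point $u$ of such a patch with two properties: the zero set of $H(u,\cdot)$ is
  null, and $\sum_jk_j\,\mathrm{grad}\,\theta_j(u)\notin2\pi\Z^d$ for every $k\in\Z^J\setminus\Gamma$.
  The $\theta_j$ are analytic and homogeneous of degree one, so this excludes only countably many null
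  sets. Consider the homomorphism
  \[
    \chi:\Z^d\to\G,\qquad\chi(m)=\bigl(\exp(\ii\,m\cdot\mathrm{grad}\,\theta_j(u))\bigr)_j .
  \]
  No nontrivial character of $\G$ is trivial on its image. By Weyl's criterion, the points $w\chi(m)$ with
  $m\in\{0,\dots,T-1\}^d$ equidistribute in $\G$ as $T\to\infty$, uniformly in $w\in\G$. For fixed $m$ we
  have
  \[
    f_{n+m}/\rho(n+m)=H\bigl(u,w(n)\chi(m)\bigr)+\mathrm{o}(1)
  \]
  as $|n|\to\infty$ and $n/|n|\to u$.

  Let $\varepsilon>0$. Approximate the indicator function of $\R_{>0}$ from above and below by continuous
  functions. Since the zero set of $H(u,\cdot)$ is null, we find $T$ such that the proportion of positive
  terms in $n+\{0,\dots,T-1\}^d$ is within $\varepsilon$ of $\delta(u)$ whenever $|n|$ is large and $n/|n|$
  is close to $u$. Such cubes tile the cubes in (b), up to a proportion that tends to zero.
\end{proof}

\section{Directions with no Positive Dominating Pole}\label{se:osc}

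Here we do not pass to residue classes, since that could turn a negative root into a positive one.

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
  Take a patch $U$ from Proposition~\ref{pr:dominant}. If $f$ is eventually zero on its cone, then (i)
  holds in the interior of $U$. So assume \eqref{eq:dominant}, and let $\lambda^{(j)}$ be the root that
  belongs to the $j$th term. For each of these roots, \eqref{eq:potential} gives
  $\Phi=(\sum\kappa_ix_i)\log t+\mathrm{O}(t)$. By tameness and Proposition~\ref{pr:dominant}(d),
  $\limsup_s\|V(sv)\|^{1/s}$ is finite and positive for every lattice point $v\in\cone(U)$. Hence
  $\sum\kappa_iv_i=0$ for all these $v$, and all $\kappa_i$ vanish. So $\lambda^{(j)}$ depends only on
  $u$. Using (d) again, we find for interior points $u$ of $U$ that
  \begin{equation}\label{eq:growth}
    \limsup_{|n|\to\infty,\ n/|n|\to u}|f_n|^{1/|n|}=\prod_i|\lambda^{(j)}_i(u)|^{u_i}.
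  \end{equation}

  Write $Q=\sum Q_mz^m$, so that $\sum_mQ_mf_{n-m}=0$ for large $n$ in the cone. We insert
  \eqref{eq:dominant}, divide by $\rho(n)$, and use \eqref{eq:potential}. On the cone of a smaller patch
  this gives
  \[
    \sum_jQ\bigl(1/\lambda^{(j)}(u)\bigr)g_j(u)\,t^{\ii\tau_j}\ee^{\ii\theta_j(n)}=\mathrm{o}(1).
  \]
  By the proof of Lemma~\ref{le:law}, such a sum can tend to zero only if all its coefficients vanish
  identically. Therefore $Q(1/\lambda^{(j)}(u))=0$ on $U$. If some $\theta_j$ is integral, then
  $\lambda^{(j)}$ has positive components by \eqref{eq:potential}, and \eqref{eq:growth} gives (ii).

  Otherwise every character $w_j$ is nontrivial on $\G$. Fix $z\in\mathbb{K}$. For almost every $y$, the
  function $h=H_z(y,\cdot)$ is real, not identically zero, and a combination of at most $r$ nontrivial
  characters. Its mean is zero. Each of its Fourier coefficients is at most $\|h\|_1$ in modulus, so
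  $\|h\|_\infty\le r\|h\|_1$. If $\pi_+$ is the Haar measure of $\{h>0\}$, then
  \[
    \|h\|_1=2\int_{h>0}h\le2\pi_+\|h\|_\infty\le2r\pi_+\|h\|_1 .
  \]
  So $\pi_+\ge1/(2r)$. Since $\R_{>0}$ is open, Lemma~\ref{le:law}(a) and Theorem~\ref{thm:natural}(a)
  give
  \[
    \int_D\delta_+(y/|y|)\,\dd y\ge\frac{\mathrm{vol}\,D}{2r}
  \]
  for every bounded Jordan measurable $D\subset\cone(U)$. Thus $\delta_+\ge1/(2r)$ almost everywhere on
  $U$. The same argument applies to $-f$.
\end{proof}

\section{The Densities that Occur}\label{se:values}

The first example shows that the function $\Psi$ in Theorem~\ref{thm:general} need not be constant.

\begin{example}\label{ex:log}
  The P-recursive sequence $f_n=\mathrm{Re}\prod_{k=1}^n(1+\ii/k)$ satisfies
  \[
    f_n=\mathrm{Re}\bigl(n^{\ii}/\Gamma(1+\ii)\bigr)+\mathrm{o}(1).
  \]
  The proportion of positive terms up to $N$ therefore has upper limit at least $1-\ee^{-\pi}$ and lower
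  limit at most $\ee^{-\pi}$. The $f_n$ are bounded rational numbers, and the $n!f_n$ are integers. So
  neither integrality nor convergence can be dropped from the third case of Theorem~\ref{thm:natural}.
\end{example}

For rational series the local density can have jumps, and it can also vary continuously.

\begin{example}
  The array $\binom{n_1+n_2}{n_1}-(3/2)^{n_1+n_2}$ has a rational generating function. Its local density
  is $1$ where $u_1^{-u_1}u_2^{-u_2}>3/2$, and $0$ where the reverse inequality holds.

  If $p$ is a homogeneous polynomial of degree $h$ with $|p|\le1$ on $\Delta$, then the array
  $|n|^h\cos(2\pi\sqrt2\,n_1)-p(n)$ also has a rational generating function. Its local density is
  $\frac1\pi\arccos p(u)$. By the Weierstrass theorem, every continuous function $\Delta\to[0,1]$ is thus a
  uniform limit of local densities of rational series.
\end{example}

Even with integer coefficients, the densities form a rich set of numbers.

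\begin{proposition}\label{pr:periods}
  Every real period in the sense of Kontsevich and Zagier is a rational linear combination of densities
  of positivity sets of rational series with integer coefficients.
\end{proposition}
\begin{proof}
  Up to sign, a nonzero real period is the volume of a compact semialgebraic set defined over the real
  algebraic numbers~\cite{Vi}, and hence over $\Q$. After a rational affine change of variables, we may
  take it to be a subset $X$ of $\Delta$, described by the signs of nonzero homogeneous polynomials
  $p_1,\dots,p_k\in\Z[x]$. Outside a null set, the indicator function of $X$ is a sum of products
  $\prod_l\frac12(1\pm\mathrm{sgn}\,p_l)$. It is thus a rational linear combination of the functions
  $\mathrm{sgn}\,p$, where $p$ runs over the products of subsets of the $p_l$. The array $p(n)$ has a
  rational generating function, and $\int_\Delta\mathrm{sgn}\,p=2\,\boldsymbol{d}(\{n:p(n)>0\})-1$.
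  Finally, $1$ is itself such a density.
\end{proof}

\section{Conclusion}

Our results are existence theorems, and we do not obtain an algorithm for the densities. The obstacle in
our proof is Lemma~\ref{le:levinson}: to find the dominating blocks, one has to decide whether certain
limits $\xi^*$ vanish. Proposition~\ref{pr:periods} indicates that exact questions about these densities
will be difficult. It would be interesting to know whether the density of a rational series over $\Q$ can
at least be approximated to any given precision, as it can for $d=1$~\cite{Ke}.

Our method also says nothing about individual terms near the zeros of the dominant part. In particular it
does not settle whether positivity is decidable for recurrence sequences with repeated roots. That
question runs into open problems of Diophantine approximation from order six on~\cite{OW}.

\end{document}
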